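\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jac}{\operatorname{Jac}}

\title{A short proof of the Burns--Wilkinson\\ ergodicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burns and Wilkinson showed that a $C^2$, volume-preserving, center bunched
partially hyperbolic diffeomorphism is ergodic, and has the Kolmogorov
property, provided it is essentially accessible. We give a short proof of
this theorem. It uses no center foliations, true or fake, and no regularity
theory for holonomies between center leaves. Their place is taken by an
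elementary estimate on four orbits. The same proof covers $C^{1+\alpha}$
diffeomorphisms under the corresponding bunching condition.
\end{abstract}

\section*{Introduction}

Most proofs of ergodicity for smooth systems descend from an argument of
Hopf \cite{Ho}. The forward Birkhoff averages of a continuous function do not
vary along stable manifolds, the backward averages do not vary along unstable
manifolds, and the two agree off a null set. For uniformly hyperbolic
systems, Anosov and Sinai \cite{AS} disposed of the null set by means of
absolute continuity. When there is a center direction, more is needed. Stable
and unstable manifolds may connect every pair of points, and yet it is not
clear that the connections can avoid the null set. This paper gives a short
way around that difficulty.

A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic}
if there are a nontrivial $Tf$-invariant splitting
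$TM=E^s\oplus E^c\oplus E^u$, a Riemannian metric, and continuous positive
functions $\nu,\hat\nu,\gamma,\hat\gamma$ with
\[
\nu,\hat\nu<1 \qquad\text{and}\qquad \nu<\gamma<\hat\gamma^{-1}<\hat\nu^{-1},
\]
such that all unit vectors $v^s\in E^s(p)$, $v^c\in E^c(p)$, $v^u\in E^u(p)$
satisfy
\begin{equation}\label{e=ph}
\|Tfv^s\|<\nu(p),\quad\ \gamma(p)<\|Tfv^c\|<\hat\gamma(p)^{-1},\quad\
\hat\nu(p)^{-1}<\|Tfv^u\|.
\end{equation}
We write $\W^s$ and $\W^u$ for the stable and unstable foliations. We call
$f$ \emph{volume preserving} if it preserves a probability measure equivalent
to the Riemannian volume.

\begin{definition}
Two points belong to the same \emph{accessibility class} if they are the ends
of a finite sequence in which any two consecutive points share a leaf of
$\W^s$ or of $\W^u$. The map $f$ is \emph{essentially accessible} if each
measurable union of accessibility classes is null or conull.
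\end{definition}

\begin{definition}
The map $f$ is \emph{center bunched} if (\ref{e=ph}) holds with functions
that satisfy $\nu<\gamma\hat\gamma$ and $\hat\nu<\gamma\hat\gamma$.
\end{definition}

The theorem to be proved is the following.

\begin{theorem}[Burns--Wilkinson \cite{BW}]\label{t=main}
Every essentially accessible, center bunched, volume-preserving partially
hyperbolic diffeomorphism of class $C^2$ is ergodic and has the Kolmogorov
property.
\end{theorem}

The first result of this kind is due to Brin and Pesin \cite{BP}, whose
hypotheses included a Lipschitz center foliation. Grayson, Pugh and Shub
\cite{GPS} managed without the Lipschitz hypothesis by measuring density in
thin, dynamically defined sets called juliennes. Pugh and Shub \cite{PS2}
developed this method into a general theorem, which assumes dynamical
coherence and a strong form of bunching, and they conjectured that essential
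accessibility alone is enough. Burns and Wilkinson reached
Theorem~\ref{t=main} by showing that, if a set is essentially saturated by
\emph{both} $\W^s$ and $\W^u$, then its Lebesgue density points form a union
of accessibility classes. Their proof has three main components:
\begin{itemize}
\item the construction of five ``fake'' invariant foliations near each orbit;
\item the theorem that, under center bunching, the stable holonomy between
fake center leaves is Lipschitz, for which they appeal to \cite{PSW};
\item the construction of juliennes from these foliations, and a chain of
seven equivalences between notions of density.
\end{itemize}
Rodriguez Hertz, Rodriguez Hertz and Ures \cite{HHU} gave a julienne proof for
one-dimensional center. The later treatments of general center that we know
of, such as \cite{ABW,ASV,HT}, rest on the constructions of \cite{BW}.
Recently Burns, Rodriguez Hertz, Rodriguez Hertz, Ures and Wilkinson have
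announced that ergodicity holds without bunching on an open and dense set of
stably accessible systems. We know this work only from the account in
\cite{RH}; the statement reported there does not contain
Theorem~\ref{t=main}.

The proof given here needs none of the three components. We replace juliennes
by Bowen balls whose radius varies with time, so that no foliation is needed
to define them. To see that they are almost preserved by sliding along
$\W^s$, we take $q\in\W^s(p)$ and $z\in\W^s(y)$ and estimate, in exponential
charts along the orbit of $p$, the second difference
\[
\bigl(f^j(z)-f^j(q)\bigr)-\bigl(f^j(y)-f^j(p)\bigr).
\]
After rescaling, it satisfies a hyperbolic linear recurrence up to an error
that center bunching keeps small, and a maximum principle bounds it.

Several ideas are borrowed. Thin sets that survive stable holonomy come from
\cite{GPS,PS2}. The use of unstable saturation to pass between a thin set and
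a round ball is the key idea of \cite{BW}. Our volume estimate is a leafwise
form of the volume lemma of Bowen and Ruelle \cite{BR}, and the maximum
principle is familiar from proofs of shadowing. What we believe to be new is
the choice of sets and the second difference estimate, which together make
the rest of the machinery unnecessary.

Lowering the smoothness costs nothing. For $0<\alpha\le1$, we say that $f$ is
$C^{1+\alpha}$ if $Tf$ is $\alpha$-H\"older. Theorem~\ref{t=main} is contained
in the case $\alpha=1$ of the next statement.

\begin{theorem}\label{t=holder}
Let $f$ be a volume-preserving partially hyperbolic diffeomorphism of class
$C^{1+\alpha}$ such that
\begin{equation}\label{e=bunch}
\nu^\alpha<\gamma\hat\gamma\qquad\text{and}\qquad
\hat\nu^\alpha<\gamma\hat\gamma .
\end{equation}
Then essential accessibility of $f$ implies ergodicity and the Kolmogorov
property.
\end{theorem}

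This also contains Theorem~0.3 of \cite{BW}, which requires (\ref{e=bunch})
with an exponent smaller than $\alpha$. The holonomy result behind that
theorem was corrected by Brown \cite{Br} under somewhat stronger bunching.
Saghin \cite{Sa} later proved it under (\ref{e=bunch}), for dynamically
coherent maps, and noted the application to ergodicity.

If $\dim E^c=1$, then $\gamma$ and $\hat\gamma^{-1}$ can both be taken as
close as we like to $\|Tf|_{E^c}\|$, so (\ref{e=bunch}) is automatic. We thus
recover another statement of \cite{BW}.

\begin{corollary}
An essentially accessible, volume-preserving partially hyperbolic
diffeomorphism of class $C^{1+\alpha}$ with $\dim E^c=1$ is ergodic and has
the Kolmogorov property.
\end{corollary}

Section~\ref{s=prelim} states the classical facts that we use and fixes
charts. In Section~\ref{s=main} we derive Theorem~\ref{t=holder} from an
inequality between measures of balls, and we reduce that inequality to two
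propositions. These are proved in Sections~\ref{s=holonomy}
and~\ref{s=measure}.

\section{Preliminaries}\label{s=prelim}

\subsection{Notational conventions}

Throughout, $f$ is a partially hyperbolic diffeomorphism of class
$C^{1+\alpha}$. Since the inequalities (\ref{e=ph}) are strict, we may assume
that the metric is smooth. The Riemannian volume is denoted by $m$, and the
induced volume on leaves of $\W^a$ by $m_a$, for $a\in\{s,u\}$.

For $y\in M$ we put $y_j=f^j(y)$. Once a base point $p$ has been chosen, we
put $\nu_0=1$ and $\nu_j=\nu(p_0)\cdots\nu(p_{j-1})$, and we define
$\gamma_j$ and $\hat\gamma_j$ in the same way.

We write $P\lesssim P'$ if $P\le CP'$ for a constant $C$ that depends only on
$f$, the data in (\ref{e=ph}) and $p$. We write $P\asymp P'$ if
$P\lesssim P'\lesssim P$.

\subsection{Absolute continuity and saturated sets}

A set is \emph{$\W^a$-saturated} if it contains every leaf of $\W^a$ that it
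meets. It is \emph{essentially $\W^a$-saturated} if it differs by a null set
from a measurable $\W^a$-saturated set, and \emph{bi-essentially saturated}
if this holds for both $a=s$ and $a=u$. These properties pass to complements.

A \emph{foliation box} for $\W^a$ is a homeomorphic image in $M$ of a product
of two closed disks, of dimensions $\dim M-\dim E^a$ and $\dim E^a$, in which
each copy of the second factor is a disk in a leaf. These disks are the
\emph{local leaves} of the box.

We take three classical facts for granted. All three are also quoted as
background in \cite{BW}, and none involves bunching or accessibility.

\begin{enumerate}
\item[(F1)] The bundles $E^s,E^c,E^u$ are H\"older continuous, and $E^s$ and
$E^u$ are tangent to $f$-invariant foliations $\W^s$ and $\W^u$ with $C^1$
leaves \cite{BP,HPS}.

\item[(F2)] These foliations are absolutely continuous with bounded Jacobians
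\cite{BP,PS1}; see also \cite{BaP} and \cite[Chapter 6]{BS}. That is, let $U$
be a small foliation box for $\W^a$, and let $\tau\subset U$ be a smooth disk
transverse to $\W^a$ that meets each local leaf once. Write $L_t$ for the
local leaf through $t\in\tau$. Then there is $C_U\ge1$ such that every
measurable $Y\subset U$ satisfies
\[
C_U^{-1}m(Y)\le\int_\tau m_a(Y\cap L_t)\,dt\le C_U\,m(Y).
\]

\item[(F3)] If $f$ is volume preserving, then every set in its Pinsker
algebra is bi-essentially saturated \cite[Proposition 5.1]{BP}.
\end{enumerate}

Fact (F3) is needed only for the Kolmogorov property, which is equivalent to
triviality of the Pinsker algebra \cite{RS}. Fact (F2) is used only through
the next lemma.

\begin{lemma}\label{l=compare}
Let $U$ be as in \textup{(F2)}, let $Y,Z\subset U$ be measurable, and let
$c>0$. Suppose that $m_a(Y\cap L)\le c\,m_a(Z\cap L)$ for every local leaf $L$
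that meets $Y$. Then every essentially $\W^a$-saturated set $X$ satisfies
\[
m(X\cap Y)\le C_U^2\,c\;m(X\cap Z).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is saturated. Each local leaf $L$ then lies in $X$ or
misses $X$, so $m_a(X\cap Y\cap L)\le c\,m_a(X\cap Z\cap L)$. Integrate over
$\tau$.
\end{proof}

\subsection{Adapted charts}

We write tangent vectors as $v=v^s+v^c+v^u$ and put $v^{cs}=v^c+v^s$ and
$v^{cu}=v^c+v^u$, with similar notation for the bundles. We use the norm
\[
|v|=\max\{\|v^s\|,\|v^c\|,\|v^u\|\}
\]
and the associated operator norm. Given $p\in M$, let
\[
V_j(t)=\{v\in T_{p_j}M:|v|\le t\},\qquad E^a_j(t)=E^a(p_j)\cap V_j(t),
\qquad T_j=T_{p_j}f .
\]
By (\ref{e=ph}) and compactness there is $\eps>0$, independent of $p$ and
$j$, such that
\begin{align}
|T_jv^s|&\le(\gamma(p_j)-2\eps)|v^s|, &
|T_jv^{cu}|&\ge(\gamma(p_j)+2\eps)|v^{cu}|,\label{e=gap1}\\
|T_jv^{cs}|&\le(\hat\gamma(p_j)^{-1}-2\eps)|v^{cs}|, &
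|T_jv^u|&\ge(\hat\gamma(p_j)^{-1}+2\eps)|v^u|.\label{e=gap2}
\end{align}

Now multiply the metric by a large constant, independent of $p$. This does
not affect (\ref{e=ph}), (\ref{e=gap1}) or (\ref{e=gap2}), and it makes
$V_j(3)$ as small as we please compared with the injectivity radius. We
identify $V_j(3)$ with its image under $\exp_{p_j}$. These charts are
uniformly bi-Lipschitz, and in them $f$ is represented by
\[
F_j=\exp_{p_{j+1}}^{-1}\circ f\circ\exp_{p_j}\colon V_j(3)\to T_{p_{j+1}}M,
\qquad F_j(0)=0,\quad DF_j(0)=T_j.
\]
An iterate $y_j$ is always read in the $j$th chart. Thus $p_j=0$ and
$y_{j+1}=F_j(y_j)$. If the constant is large enough, then for all
$v,v'\in V_j(3)$ and $a\in\{s,u\}$ we have
\begin{align}
|DF_j(v)-DF_j(v')|&\le\eps\min\{1,|v-v'|^\alpha\},\label{e=holder}\\
|w-w^a|&\le\tfrac13|w^a|\qquad\quad\text{if $w$ is tangent to $\W^a$ at $v$},
\label{e=cone}\\
|DF_j(v)w|&\le\nu(p_j)|w|\qquad\text{if $w$ is tangent to $\W^s$ at $v$}.
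\label{e=contract}
\end{align}
Indeed, rescaling sends the H\"older constant of $DF_j$ to zero. The other
two inequalities hold at $v=0$ with a uniform margin, and so they hold nearby
by uniform continuity. Note that $F_j-T_j$ is $\eps$-Lipschitz, by
(\ref{e=holder}).

\subsection{Foliation boxes and local leaves}

Let $a\in\{s,u\}$ and $\tau=\{v\in V_0(2):v^a=0\}$. By (\ref{e=cone}), the
leaf of $\W^a$ through each point of $\tau$ contains a $C^1$ graph over
$E^a_0(1)$ that passes through this point and has slope at most $1/3$. These
graphs form a foliation box that contains $V_0(1)$. From now on ``local
leaf'' refers to this box, and $\W^a_{loc}(y)$ is the local leaf through $y$.

The slope bound (\ref{e=cone}) also controls volume. If a subset
$D\subset V_j(3)$ of a leaf of $\W^a$ is a $C^1$ graph over a ball of radius
$t$ in $E^a(p_j)$, then
\begin{equation}\label{e=vol}
m_a(D)\asymp t^{\dim E^a}.
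\end{equation}

\begin{lemma}\label{l=contract}
Suppose that $|y_j|\le1$ for $0\le j\le n$, that $z\in\W^s_{loc}(y)$, and
that $|z^s-y^s|\le1$. Then $|z_j-y_j|\le\nu_j|z^s-y^s|$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Join $y$ to $z$ by the curve in $\W^s_{loc}(y)$ that lies over the segment
from $y^s$ to $z^s$. By (\ref{e=cone}), its length in the norm $|\cdot|$ is
$|z^s-y^s|$. Suppose that its $j$th image has length at most
$\nu_j|z^s-y^s|$, where $j<n$. This image starts at $y_j$, so it lies in
$V_j(2)$, and (\ref{e=contract}) gives the corresponding bound for $j+1$.
\end{proof}

\section{The main theorem}\label{s=main}

Everything follows from the next inequality, which is a quantitative form of
the theorem on density points in \cite{BW}. It does not require $f$ to
preserve volume.

\begin{theorem}\label{t=balls}
Assume \textup{(\ref{e=bunch})}, and let $p$ and $q$ belong to the same
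accessibility class. Then there is $C\ge1$ such that
\begin{equation}\label{e=balls}
m(X\cap B(p,t))\le C\,m(X\cap B(q,Ct))
\end{equation}
for all $t>0$ and all bi-essentially saturated sets $X$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t=main} and \ref{t=holder}]
Let $A$ be bi-essentially saturated, and let $X=M\setminus A$. A point $p$ is
a Lebesgue density point of $A$ exactly when
$m(X\cap B(p,t))=o(t^{\dim M})$ as $t\to0$. By Theorem~\ref{t=balls}, the set
of such points is a union of accessibility classes. By the Lebesgue density
theorem, it differs from $A$ by a null set. Essential accessibility therefore
shows that every bi-essentially saturated set is null or conull.

For a continuous function $\varphi$, let
$\varphi^\pm=\limsup_n\frac1n\sum_{i=0}^{n-1}\varphi\circ f^{\pm i}$. For
each real $c$, the set $\{\varphi^+\le c\}$ is $\W^s$-saturated and the set
$\{\varphi^-\le c\}$ is $\W^u$-saturated. By Birkhoff's theorem they differ
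by a null set, so they are bi-essentially saturated. Hence $\varphi^+$ is
constant almost everywhere, and $f$ is ergodic. By (F3) the Pinsker algebra
is trivial as well, which gives the Kolmogorov property.
\end{proof}

We make some reductions before proving Theorem~\ref{t=balls}. The relation
between $p$ and $q$ expressed by (\ref{e=balls}) is transitive. Replacing $f$
by $f^{-1}$ exchanges the two foliations and the two inequalities in
(\ref{e=bunch}). It is therefore enough to treat the case
\[
q\in\W^s_{loc}(p),\qquad |q|\le\tfrac13,
\]
since such points $q$ fill a neighborhood of $p$ in $\W^s(p)$ whose size is
bounded below independently of $p$. We fix $p$ and $q$ of this kind for the
rest of the paper. Lemma~\ref{l=contract} gives
\begin{equation}\label{e=q}
|q_j|\le\tfrac13\nu_j\qquad\text{for all }j\ge0.
\end{equation}
It is also enough to prove (\ref{e=balls}) for $t$ below some $t_0>0$,
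because $B(p,t)\subset B(q,Ct)$ whenever $t\ge t_0$ and $C\ge1+d(p,q)/t_0$.

For a positive integer $n$, which we suppress from the notation, put
\[
r=\frac{\nu_n}{\gamma_n},\qquad \rho_j=\frac{r}{\hat\gamma_j}\quad(0\le j\le n).
\]
Since $\nu<\gamma$ and $\nu\le\nu^\alpha<\gamma\hat\gamma$, there is a
constant $\kappa<1$ that bounds both $\nu/\gamma$ and
$\nu/(\gamma\hat\gamma)$. Then
\begin{equation}\label{e=small}
\rho_j=\prod_{0\le i<j}\frac{\nu(p_i)}{\gamma(p_i)\hat\gamma(p_i)}
\prod_{j\le i<n}\frac{\nu(p_i)}{\gamma(p_i)}\le\kappa^n .
\end{equation}
We always take $n$ so large that $8\kappa^n\le1/3$. For $x\in\{p,q\}$ and
$1\le k\le8$, define the \emph{box} and the \emph{Bowen box}
\begin{align*}
Q(x,k)&=\{y:|y-x|\le kr\},\\
J(x,k)&=\{y:|y_j-x_j|\le k\rho_j\ \text{ for }0\le j\le n\}.
\end{align*}
These sets are compact, and $J(x,k)\subset Q(x,k)\subset V_0(1)$.

We need two properties of Bowen boxes. The first is that sliding along stable
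leaves carries a Bowen box at $p$ into a Bowen box at $q$.

\begin{proposition}\label{p=holonomy}
If $y\in J(p,2)$, and if $z\in\W^s_{loc}(y)$ satisfies
$|z^s-y^s-q^s|\le2r$, then $z\in J(q,4)$.
\end{proposition}

The second is that a Bowen box occupies about the same fraction of every
unstable leaf that passes through the middle of the corresponding box. This
fraction is
\[
\omega=\hat\gamma_n^{-\dim E^u}\,\Jac(T_pf^n|_{E^u})^{-1},
\]
both at $p$ and at $q$.

\begin{proposition}\label{p=measure}
Let $x\in\{p,q\}$ and $1\le k\le4$. If a local unstable leaf $L$ meets
$Q(x,k)$, then
\[
m_u(L\cap J(x,2k))\asymp\omega\,m_u(L\cap Q(x,2k)).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t=balls}]
Let $X$ be bi-essentially saturated. We apply Lemma~\ref{l=compare} three
times.

If a local unstable leaf $L$ meets $Q(p,1)$, then
Proposition~\ref{p=measure} gives
$m_u(L\cap Q(p,1))\le m_u(L\cap Q(p,2))\lesssim\omega^{-1}m_u(L\cap J(p,2))$.
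Hence
\[
m(X\cap Q(p,1))\lesssim\omega^{-1}m(X\cap J(p,2)).
\]

Suppose that a local stable leaf $L$ contains a point $y\in J(p,2)$. The set
$L\cap J(p,2)$ lies over the ball $E^s_0(2r)$. By
Proposition~\ref{p=holonomy}, the set $L\cap J(q,4)$ contains the part of $L$
over the ball $y^s+q^s+E^s_0(2r)\subset E^s_0(1)$. So
$m_s(L\cap J(p,2))\lesssim m_s(L\cap J(q,4))$ by (\ref{e=vol}). Hence
\[
m(X\cap J(p,2))\lesssim m(X\cap J(q,4)).
\]

If a local unstable leaf $L$ meets $J(q,4)$, then it meets $Q(q,4)$, and
Proposition~\ref{p=measure} gives
$m_u(L\cap J(q,4))\le m_u(L\cap J(q,8))\lesssim\omega\,m_u(L\cap Q(q,8))$.
Hence
\[
m(X\cap J(q,4))\lesssim\omega\,m(X\cap Q(q,8)).
\]

When the three displayed inequalities are combined, $\omega$ cancels:
\[
m(X\cap Q(p,1))\lesssim m(X\cap Q(q,8)),
\]
with a constant independent of $n$ and $X$. The box $Q(p,1)$ contains a
Riemannian ball about $p$, and $Q(q,8)$ lies in a Riemannian ball about $q$,
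both of radius $\asymp r$. Finally, $r=\nu_n/\gamma_n$ decreases to $0$ as
$n\to\infty$, and the ratio of consecutive values is at least
$\min(\nu/\gamma)>0$. This gives (\ref{e=balls}) for all small $t$.
\end{proof}

\section{Bowen box holonomy}\label{s=holonomy}

\begin{proof}[Proof of Proposition \ref{p=holonomy}]
We have $|y_j|\le2\rho_j\le1$ and $|z^s-y^s|\le|q|+2r\le2/3$. By
Lemma~\ref{l=contract}, $|z_j-y_j|\le\frac23\nu_j$ for $0\le j\le n$. In
particular, all the points used below lie in the charts. Consider the second
differences
\[
e_j=z_j-y_j-q_j\qquad(0\le j\le n).
\]
We shall prove that
\begin{equation}\label{e=claim}
|e_j|\le2r\gamma_j\qquad(0\le j\le n).
\end{equation}
Since $r\gamma_j\le r/\hat\gamma_j=\rho_j$, this gives
$|z_j-q_j|\le|y_j|+|e_j|\le4\rho_j$, as required.

At the two ends of the time interval, the hypothesis on $z$ and (\ref{e=q})
give
\begin{equation}\label{e=ends}
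|e_0^s|\le2r,\qquad |e_n|\le|z_n-y_n|+|q_n|\le\nu_n=r\gamma_n .
\end{equation}
For $0\le j<n$, write
\[
e_{j+1}=\bigl[F_j(z_j)-F_j(q_j+y_j)\bigr]
+\bigl[F_j(q_j+y_j)-F_j(q_j)-F_j(y_j)\bigr].
\]
The first bracket differs from $T_je_j$ by at most $\eps|e_j|$, because
$F_j-T_j$ is $\eps$-Lipschitz. Since $F_j(0)=0$, the second bracket equals
\[
\int_0^1\bigl(DF_j(q_j+ty_j)-DF_j(ty_j)\bigr)\,y_j\,dt .
\]
By (\ref{e=holder}), (\ref{e=q}) and the bunching inequality
$\nu^\alpha<\gamma\hat\gamma$, its norm is at most
\begin{equation}\label{e=forcing}
\eps|q_j|^\alpha|y_j|\le\eps\,\nu_j^\alpha\,\frac{2r}{\hat\gamma_j}
\le2\eps r\gamma_j .
\end{equation}

Let $K=\max_{0\le j\le n}|e_j|/\gamma_j$, and suppose, contrary to
(\ref{e=claim}), that $K>2r$. The two estimates above then give
\begin{equation}\label{e=rec}
|e_{j+1}-T_je_j|<2\eps K\gamma_j\qquad(0\le j<n).
\end{equation}
Choose $j$ with $|e_j|=K\gamma_j$. By the definition of the norm, either
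$|e^s_j|=K\gamma_j$ or $|e^{cu}_j|=K\gamma_j$. In the first case $j>0$ by
(\ref{e=ends}), and (\ref{e=gap1}) and (\ref{e=rec}) give
\[
|e_j^s|<(\gamma(p_{j-1})-2\eps)K\gamma_{j-1}+2\eps K\gamma_{j-1}=K\gamma_j ,
\]
a contradiction. In the second case $j<n$ by (\ref{e=ends}), and
(\ref{e=gap1}) and (\ref{e=rec}) give
\[
|e_{j+1}^{cu}|>(\gamma(p_j)+2\eps)K\gamma_j-2\eps K\gamma_j=K\gamma_{j+1},
\]
which contradicts the definition of $K$. This proves (\ref{e=claim}).
\end{proof}

\begin{remark}
Bunching enters the paper only in (\ref{e=small}) and (\ref{e=forcing}). The
estimate (\ref{e=claim}) does the work of both the Lipschitz holonomy theorem
and julienne quasiconformality in \cite{BW}.
\end{remark}

\section{Bowen box measure}\label{s=measure}

Let $x$, $k$ and $L$ be as in Proposition~\ref{p=measure}, and put
$R_j=2k\rho_j$. A \emph{crossing disk at time $j$} is a subset of an unstable
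leaf that has the form
\[
\{x_j+\eta+\phi(\eta):\eta\in E^u_j(R_j)\},
\]
where $\phi\colon E^u_j(R_j)\to E^{cs}_j(R_j)$ is $C^1$. By (\ref{e=cone}),
such a map $\phi$ is $\frac13$-Lipschitz. The next lemma is a single step of
the usual graph transform.

\begin{lemma}\label{l=cross}
If $D$ is a crossing disk at time $j<n$, then
\[
D'=f(D)\cap\bigl(x_{j+1}+V_{j+1}(R_{j+1})\bigr)
\]
is a crossing disk at time $j+1$.
\end{lemma}

\begin{proof}
Let $b=\hat\gamma(p_j)^{-1}$, so that $R_{j+1}=bR_j$. For $v\in V_j(R_j)$,
write
\[
G(v)=F_j(x_j+v)-x_{j+1}=T_jv+N(v).
\]
Then $N(0)=0$ and $N$ is $\eps$-Lipschitz. By (\ref{e=gap2}),
\[
|G(v)^{cs}|\le(b-2\eps)R_j+\eps R_j\le R_{j+1}.
\]
Let $\phi$ be the map that defines $D$, and let $\xi\in E^u_{j+1}(R_{j+1})$.
The solutions $\eta\in E^u_j(R_j)$ of the equation
$G(\eta+\phi(\eta))^u=\xi$ are the fixed points of the map
\[
\eta\longmapsto T_j^{-1}\bigl(\xi-N(\eta+\phi(\eta))^u\bigr).
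\]
By (\ref{e=gap2}), the values of this map have norm at most
$(b+\eps)R_j/(b+2\eps)<R_j$, and its Lipschitz constant is at most
$\eps/(b+2\eps)<1$. So there is exactly one solution, and by the implicit
function theorem it is a $C^1$ function of $\xi$. Thus $D'-x_{j+1}$ is the
graph of a $C^1$ map from $E^u_{j+1}(R_{j+1})$ to $E^{cs}_{j+1}(R_{j+1})$.
Since $\W^u$ is invariant, $D'$ lies in an unstable leaf.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p=measure}]
The leaf $L$ is a graph of slope at most $1/3$ that passes within $kr$ of
$x$. So every $y\in L$ with $|y^u-x^u|\le2kr$ satisfies
\[
|y^{cs}-x^{cs}|\le kr+\tfrac13\cdot3kr=2kr .
\]
This says that $D_0=L\cap Q(x,2k)$ is a crossing disk at time $0$. Applying
Lemma~\ref{l=cross} $n$ times, we find that $D_n=f^n(L\cap J(x,2k))$ is a
crossing disk at time $n$. Since $R_n=R_0/\hat\gamma_n$, the change of
variables formula and (\ref{e=vol}) give
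\begin{equation}\label{e=change}
\int_{L\cap J(x,2k)}\Jac(T_yf^n|_{E^u})\,dm_u(y)=m_u(D_n)
\asymp\hat\gamma_n^{-\dim E^u}\,m_u(D_0).
\end{equation}

By (F1), the function $\psi=\log\Jac(Tf|_{E^u})$ is $\theta$-H\"older for
some $\theta\in(0,1]$. If $y\in J(x,2k)$, then $|y_j|\le\nu_j+8\kappa^n$ for
$0\le j\le n$, by (\ref{e=q}) and (\ref{e=small}). Therefore
\[
\sum_{j=0}^{n-1}|\psi(y_j)-\psi(p_j)|\lesssim
\sum_{j=0}^{\infty}\nu_j^\theta+n\kappa^{n\theta}\lesssim1 .
\]
By the chain rule, the integrand in (\ref{e=change}) is
$\asymp\Jac(T_pf^n|_{E^u})$. Dividing (\ref{e=change}) by this number, we
obtain $m_u(L\cap J(x,2k))\asymp\omega\,m_u(D_0)$.
\end{proof}

\begin{thebibliography}{HHU}

\bibitem[AS]{AS} D.~V. Anosov and Ya.~G. Sinai, Some smooth ergodic systems,
\emph{Russian Math. Surveys} 22 (1967), no.~5, 103--167.

\bibitem[ABW]{ABW} A.~Avila, J.~Bochi and A.~Wilkinson, Nonuniform center
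bunching and the genericity of ergodicity among $C^1$ partially hyperbolic
symplectomorphisms, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 931--979.

\bibitem[ASV]{ASV} A.~Avila, J.~Santamaria and M.~Viana, Holonomy invariance:
rough regularity and applications to Lyapunov exponents, \emph{Ast\'erisque}
358 (2013), 13--74.

\bibitem[BaP]{BaP} L.~Barreira and Ya.~Pesin, \emph{Nonuniform
Hyperbolicity}, Cambridge University Press, 2007.

\bibitem[BR]{BR} R.~Bowen and D.~Ruelle, The ergodic theory of Axiom A flows,
\emph{Invent. Math.} 29 (1975), 181--202.

\bibitem[BP]{BP} M.~Brin and Ya.~Pesin, Partially hyperbolic dynamical
systems, \emph{Math. USSR Izv.} 8 (1974), 177--218.

\bibitem[BS]{BS} M.~Brin and G.~Stuck, \emph{Introduction to Dynamical
Systems}, Cambridge University Press, 2002.

\bibitem[Br]{Br} A.~Brown, Smoothness of stable holonomies inside
center-stable manifolds and the $C^2$ hypothesis in Pugh--Shub and
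Ledrappier--Young theory, arXiv:1608.05886.

\bibitem[BW]{BW} K.~Burns and A.~Wilkinson, On the ergodicity of partially
hyperbolic systems, \emph{Ann. of Math.} 171 (2010), 451--489;
arXiv:math/0510234.

\bibitem[GPS]{GPS} M.~Grayson, C.~Pugh and M.~Shub, Stably ergodic
diffeomorphisms, \emph{Ann. of Math.} 140 (1994), 295--329.

\bibitem[HT]{HT} A.~Hammerlindl and A.~Tyler, Ergodicity of partially
hyperbolic endomorphisms, arXiv:2505.05620.

\bibitem[HPS]{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant
Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Ho]{Ho} E.~Hopf, Statistik der geod\"atischen Linien in
Mannigfaltigkeiten negativer Kr\"ummung, \emph{Ber. Verh. S\"achs. Akad.
Wiss. Leipzig} 91 (1939), 261--304.

\bibitem[PS1]{PS1} C.~Pugh and M.~Shub, Ergodicity of Anosov actions,
\emph{Invent. Math.} 15 (1972), 1--23.

\bibitem[PS2]{PS2} C.~Pugh and M.~Shub, Stable ergodicity and julienne
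quasi-conformality, \emph{J. Eur. Math. Soc.} 2 (2000), 1--52.

\bibitem[PSW]{PSW} C.~Pugh, M.~Shub and A.~Wilkinson, H\"older foliations,
\emph{Duke Math. J.} 86 (1997), 517--546; correction, 105 (2000), 105--106.

\bibitem[HHU]{HHU} F.~Rodriguez Hertz, M.~A. Rodriguez Hertz and R.~Ures,
Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms
with 1D-center bundle, \emph{Invent. Math.} 172 (2008), 353--381.

\bibitem[RH]{RH} J.~Rodriguez Hertz, A $C^1$-generic dichotomy: zero Lyapunov
exponents or stable ergodicity, arXiv:2612.45457.

\bibitem[RS]{RS} V.~A. Rokhlin and Ya.~G. Sinai, Construction and properties
of invariant measurable partitions, \emph{Dokl. Akad. Nauk SSSR} 141 (1961),
1038--1041.

\bibitem[Sa]{Sa} R.~Saghin, On invariant holonomies between centers,
arXiv:2307.01321.

\end{thebibliography}

\end{document}
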